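# A short proof of the Kapulkin–Lumsdaine semi-model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Lumsdaine proved that contextual categories with identity, unit and Σ-types, and optionally extensional Π-types, form a left semi-model category. We give a short proof based on two observations. First, a morphism is a weak equivalence exactly when it is bijective on equivalence classes of types in each context. Second, the path object argument needs no reflexivity map, not even a weak one. Only one auxiliary model is then required, and we construct it in full.

## 1. Introduction

**Previous work.** The theorem is due to Kapulkin and Lumsdaine [KL18, §6]. Their proof has two substantial parts.

- For 2-out-of-3, they make each model a fibration category, using identity types of whole contexts. They then show that the weak equivalences are the morphisms inducing equivalences of homotopy categories.
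- For path objects, they use four models of homotopical diagrams: span-equivalences, and three more that express reflexivity, composition and inversion. The first two are essential to their argument. The models and their lifting properties come from a companion paper [KL21a], and rely on a notion of equivalence between arbitrary objects of a category with attributes.

Bocquet [Boc22] proves a related property, external univalence, for a large class of theories, and announces there that it yields another proof of the theorem. His construction also uses a diagram model carrying reflexivity data. Weak reflexivity is likewise part of Henry's general notion of weak path object [Hen20]. Isaev [Isa17] constructs a full model structure for different theories, which have an interval type.

**What is new.** We prove the same theorem, for both categories and with the same classes of maps. To our knowledge, the following two steps are new.

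1. Weak equivalences are detected by *sets* of types up to equivalence (Lemma 1). This removes fibration categories, homotopy categories and identity contexts from the proof.
2. Any fibration $\mathbf P\to\mathbf D\times\mathbf D$ whose two components are trivial fibrations suffices for the path object argument (Lemma 5). This removes the reflexivity model, as well as those for composition and inversion. Functoriality of $\mathbf P$ is not needed either.

The remaining model is a version of the span-equivalence model of [KL18]. Its formulas are the familiar relational ones; see [Ton13, Shu15]. Presenting equivalences as relations with chosen contractions follows [UF13, Exercise 4.2], as is also done in [CS26]. We verify the model directly, with no theory of inverse diagrams. One small observation (Lemma 6) handles both function extensionality and the lifting of structured equivalences.

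We use no lemma of [KL18] or [KL21a]. The only inputs are the small object argument and the elementary type theory listed in §2.2.

## 2. Definitions and statement

### 2.1 Models

A *model* is a contextual category with identity, unit and Σ-types. These have the usual constructors and dependent eliminators, with strict computation rules. As in [KL21a, §2], the motive of an eliminator may depend on a further context of parameters.

In the *Π-case*, a model also has Π-types with the β- and η-rules, and the extensionality operations of [KL21b, Appendices A, B] and [KL21a, §2.5]:
$$\mathsf{ext}(f,g,h):f=g\quad\text{for }h:\Pi_x(fx=gx),\qquad \mathsf{extc}(f):\mathsf{ext}(f,f,\lambda x.\mathsf{refl})=\mathsf{refl}.$$
The η-rule can be omitted; see §6.

All operations commute with substitution, and morphisms preserve everything strictly. In either case the category $\mathcal M$ of models is essentially algebraic, hence locally presentable and bicomplete.

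We use variable notation inside a model. A term of a type $A$ over $\Gamma$ is a section of $\Gamma.A\to\Gamma$. Between terms, $a=b$ denotes the identity type and $a\equiv b$ denotes strict equality.

A *map* $f:A\to B$ over $\Gamma$ is a term $\Gamma,x:A\vdash fx:B$. A *structured equivalence* $(f,g,\eta,h,\varepsilon)$ consists of such a map, two maps $g,h:B\to A$, and terms
$$y:B\vdash\eta y:fgy=y,\qquad x:A\vdash\varepsilon x:hfx=x.$$
If such data exist, $f$ is an *equivalence* and we write $A\simeq B$. A *contraction* of $A$ is a centre $c:A$ together with a term of $c=x$ over $\Gamma,x:A$. None of these notions needs Π-types.

### 2.2 Elementary type theory

We use the following textbook facts about types in a single model [UF13, Chapter 2, §3.11, Chapter 4]. For $p:x=y$, write $p^*:B(y)\to B(x)$ for backward transport.

**(H1)** Identities and transports are equivalences. Equivalences are closed under composition, homotopy, and taking one-sided homotopy inverses, and such inverses are two-sided. Singletons and the fibres $\Sigma_x(fx=y)$ of an equivalence are contractible. A type is contractible if and only if it is equivalent to $1$, and then its identity types are contractible.

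**(H2)** Σ preserves equivalences in either argument. Iterated sums can be reassociated and reordered up to equivalence. If $B(x)$ is contractible, then $\pi_1:\Sigma_AB\to A$ is an equivalence. There is a path $w=(\pi_1w,\pi_2w)$, and
$$\big((x,u)=(y,v)\big)\simeq\Sigma_{p:x=y}(u=p^*v).$$

**(H3)** In the Π-case, products of contractible types are contractible, and Π preserves equivalences in either argument. In particular, precomposing dependent functions with an equivalence is an equivalence. Iterated products can be curried and reordered. If $A$ is contractible with centre $c$, then $\Pi_AB\simeq B(c)$. Finally,
$$\Sigma_f\Pi_xX(x,fx)\simeq\Pi_x\Sigma_yX(x,y),\qquad (f=g)\simeq\Pi_x(fx=gx).$$

The usual proofs of (H1) and (H2) use only the eliminators with parameters, so they apply without Π-types. In every case the witness is a fixed expression in the given data and the operations of the model. It therefore commutes with substitution.

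### 2.3 The theorem

Let $F:\mathbf C\to\mathbf D$ be a morphism. In the following definitions, taken from [KL18, §3], $\Gamma$ ranges over the contexts of $\mathbf C$ and $A$ over the types over $\Gamma$. A *lift* is a strict preimage under $F$.

- $F$ is a **weak equivalence** if every type over $F\Gamma$ is equivalent to some $FA$, and for every term $b:FA$ there are $a:A$ and a path $Fa=b$. These conditions are *weak type lifting* and *weak term lifting*.
- $F$ is a **trivial fibration** if every type over $F\Gamma$ lifts to a type over $\Gamma$, and every term of $FA$ lifts to a term of $A$.
- $F$ is a **fibration** if it has two properties. Every type $B$ with a structured equivalence $FA\simeq B$ lifts to a type $\bar B$ with a structured equivalence $A\simeq\bar B$. For each $a:A$, every term $b$ with a path $Fa=b$ lifts to a term $\bar b$ with a path $a=\bar b$.
- $F$ is a **cofibration** if it has the left lifting property against trivial fibrations. It is **anodyne** if it has that property against fibrations.

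Write $\mathcal W,\mathcal F,\mathcal C$ for the weak equivalences, fibrations and cofibrations.

**Theorem (Kapulkin–Lumsdaine).** *With or without Π-types, these classes form a left semi-model structure on $\mathcal M$. That is:*

1. *All three classes are closed under retracts, $\mathcal W$ satisfies 2-out-of-3, and $\mathcal F$ and $\mathcal F\cap\mathcal W$ are stable under pullback.*
2. *Maps in $\mathcal C$ lift against $\mathcal F\cap\mathcal W$. Maps in $\mathcal C\cap\mathcal W$ with cofibrant source lift against $\mathcal F$.*
3. *Every map factors functorially as a map in $\mathcal C$ followed by one in $\mathcal F\cap\mathcal W$. Every map with cofibrant source factors functorially as a map in $\mathcal C\cap\mathcal W$ followed by one in $\mathcal F$.*

The conditions defining trivial fibrations and fibrations are right lifting properties against sets of maps between freely generated models, with one map for each condition and each length of $\Gamma$. The small object argument [Hov99, Theorem 2.1.14] therefore gives two functorial weak factorization systems:
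$$(\text{cofibrations},\ \text{trivial fibrations}),\qquad(\text{anodyne maps},\ \text{fibrations}).$$

## 3. Weak equivalences as bijections

Let $T(\Gamma)$ be the set of types over $\Gamma$ modulo $\simeq$. Substitutions and morphisms of models preserve equivalences. So $T$ is a presheaf on each model, and a morphism $F$ induces functions
$$F_\Gamma:T(\Gamma)\to T(F\Gamma),$$
natural in $\Gamma$, with $(GF)_\Gamma=G_{F\Gamma}F_\Gamma$.

**Lemma 1.** *$F$ is a weak equivalence if and only if every $F_\Gamma$ is a bijection.*

*Proof.* Weak type lifting says exactly that every $F_\Gamma$ is surjective.

Suppose that $F$ has weak term lifting, and let $(f,g,\eta,h,\varepsilon)$ be a structured equivalence $FA\simeq FB$. Weakly lift $f$ over $\Gamma.A$, and $g,h$ over $\Gamma.B$, to maps $\bar f,\bar g,\bar h$. The types $\bar f\bar gy=y$ and $\bar h\bar fx=x$ have terms after applying $F$. By weak term lifting they have terms themselves. Thus $A\simeq B$, and $F_\Gamma$ is injective.

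Conversely, suppose that every $F_\Gamma$ is bijective, and let $b:FA$. Surjectivity over $\Gamma.A$ gives a type $Q(x)$ with $(FQ)(x)\simeq(x=b)$. Then
$$F(\Sigma_AQ)\simeq\Sigma_{x:FA}(x=b)\simeq F1.$$
Injectivity gives $\Sigma_AQ\simeq1$, so there are terms $a:A$ and $q:Q(a)$. The term $Fq$ yields a path $Fa=b$. ∎

**Lemma 2.** *$\mathcal W$ is closed under retracts and satisfies 2-out-of-3.*

*Proof.* If $F$ is a retract of $G$, then each $F_\Gamma$ is a retract of some $G_\Delta$, and a retract of a bijection is a bijection. If $G\in\mathcal W$, the formula $(GF)_\Gamma=G_{F\Gamma}F_\Gamma$ shows that $F\in\mathcal W$ if and only if $GF\in\mathcal W$.

Now suppose $F,GF\in\mathcal W$. The same formula shows that $G_\Delta$ is bijective whenever $\Delta$ is in the image of $F$. To reach the other contexts, consider substitutions $u:\Delta\to\Delta'$ of two kinds:

- (a) the map $\Theta.A\to\Theta.B$ given by an equivalence over $\Theta$;
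- (b) the pairing map $\Theta.A.B\to\Theta.\Sigma_AB$.

In both cases $T(u)$ is bijective. Its inverse is substitution along a homotopy inverse in (a), and along $(\pi_1,\pi_2)$ in (b). This holds because a path $t=t'$ gives an equivalence $X(t)\simeq X(t')$.

The substitution $Gu$ is of the same kind as $u$. By naturality, $G_\Delta$ is therefore bijective if and only if $G_{\Delta'}$ is. Repeated use of (b) reduces any nonempty context to a single closed type. By (a) and weak type lifting, we may take that type to be in the image of $F$. The empty context is already in the image of $F$. ∎

**Lemma 3.** *The trivial fibrations are exactly $\mathcal F\cap\mathcal W$. Every model is fibrant.*

*Proof.* A trivial fibration is clearly a weak equivalence. It is a fibration because the required types and terms can be lifted one after another.

Conversely, let $F\in\mathcal F\cap\mathcal W$. Given a type $B$ or a term $b$ to be lifted, weak lifting gives an equivalence $FA\simeq B$ or a path $Fa=b$. The fibration property then lifts $B$ or $b$ strictly.

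For the map to the terminal model, identity equivalences and reflexivity paths provide the required lifts. ∎

## 4. Proof of the theorem

We need one construction, which is carried out in §5.

**Proposition 4.** *For every model $\mathbf D$ there are a model $\mathbf P$ and a fibration $(P_0,P_1):\mathbf P\to\mathbf D\times\mathbf D$ such that $P_0$ and $P_1$ are trivial fibrations.*

The next lemma adapts Quillen's path object argument [Qui67], which is also used in [KL18, §6]. That argument starts from a homotopy from $j$ to itself. We start from a homotopy from $j$ to an unspecified morphism.

**Lemma 5.** *An anodyne map $j:\mathbf C\to\mathbf D$ with cofibrant source is a weak equivalence.*

*Proof.* Since $\mathbf C$ is fibrant, there is $r:\mathbf D\to\mathbf C$ with $rj=\mathrm{id}$. Since $\mathbf C$ is cofibrant and $P_0$ is a trivial fibration, there is $H:\mathbf C\to\mathbf P$ with $P_0H=j$. The square
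$$
\begin{array}{ccc}
\mathbf C&\xrightarrow{\qquad H\qquad}&\mathbf P\\
{\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle (P_0,P_1)}\\
\mathbf D&\xrightarrow{\ (\mathrm{id},\,P_1Hr)\ }&\mathbf D\times\mathbf D
\end{array}
$$
commutes. It therefore has a filler $K:\mathbf D\to\mathbf P$, with
$$P_0K=\mathrm{id},\qquad P_1K=P_1Hr.$$
For types $X,Y$ over any context of $\mathbf D$, we get
$$rX\simeq rY\ \Longrightarrow\ P_1KX\simeq P_1KY\ \Longrightarrow\ KX\simeq KY\ \Longrightarrow\ X\simeq Y.$$
The first step applies $P_1H$. The second is Lemma 1 for the weak equivalence $P_1$. The third applies $P_0$.

Thus $r_{j\Gamma}$ is injective for every $\Gamma$. Since $r_{j\Gamma}\,j_\Gamma=\mathrm{id}$, both functions are bijections. By Lemma 1, $j\in\mathcal W$. ∎

*Proof of the theorem.* Axiom 1 and the first halves of axioms 2 and 3 follow from Lemmas 2 and 3 and the two weak factorization systems.

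Let $F$ have cofibrant source, and factor it functorially as $F=qj$, with $j$ anodyne and $q$ a fibration. Then $j\in\mathcal C$ because trivial fibrations are fibrations, and $j\in\mathcal W$ by Lemma 5. This completes axiom 3.

Suppose also that $F\in\mathcal C\cap\mathcal W$. Then $q\in\mathcal W$ by Lemma 2, so $q$ is a trivial fibration by Lemma 3. Lifting $F$ against $q$ exhibits $F$ as a retract of $j$. Hence $F$ is anodyne, which completes axiom 2. ∎

## 5. Proof of Proposition 4

### 5.1 The contextual category

Let $\Gamma=(\Gamma_0\leftarrow\hat\Gamma\to\Gamma_1)$ be a span in $\mathbf D$. We silently pull back types and terms from $\Gamma_i$ to $\hat\Gamma$. A *correspondence* $A$ over $\Gamma$ consists of:

- types $A_0$ over $\Gamma_0$ and $A_1$ over $\Gamma_1$, called its *feet*;
- a type $A_R(x_0,x_1)$ over $\hat\Gamma,x_0:A_0,x_1:A_1$;
- chosen contractions of $\Sigma_{x_1}A_R(x_0,x_1)$ over $\hat\Gamma,x_0:A_0$, and of $\Sigma_{x_0}A_R(x_0,x_1)$ over $\hat\Gamma,x_1:A_1$.

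The extension $\Gamma.A$ is the span
$$\Gamma_0.A_0\ \longleftarrow\ \big(\hat\Gamma,\ x_0:A_0,\ x_1:A_1,\ x_R:A_R(x_0,x_1)\big)\ \longrightarrow\ \Gamma_1.A_1.$$
Substitution along a map of spans acts on each component, including the contractions. It is strictly functorial. The resulting squares of spans are pullbacks, because they are pullbacks at each of the three vertices.

We obtain a contextual category $\mathbf P$. Its objects are the finite lists of correspondences that successively extend the terminal span. Its morphisms are the maps between the resulting spans. Taking feet gives contextual functors $P_0,P_1:\mathbf P\to\mathbf D$.

A term of $A$ in $\mathbf P$ is exactly a triple consisting of $a_0:A_0$ over $\Gamma_0$, $a_1:A_1$ over $\Gamma_1$, and $a_R:A_R(a_0,a_1)$ over $\hat\Gamma$.

**Lemma 6.** *Given a correspondence $A$ and a contraction of $A_1$, any terms $a_0:A_0$ and $a_1:A_1$ extend to a term of $A$. The construction commutes with substitution.*

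*Proof.* The chosen centre of $\Sigma_{x_1}A_R(a_0,x_1)$ gives $a':A_1$ and $s:A_R(a_0,a')$. Transport $s$ along the path $a'=a_1$ given by the contraction of $A_1$. ∎

### 5.2 The type formers

On feet, we define every operation to be the same operation of $\mathbf D$. Thus $P_0$ and $P_1$ will preserve all the structure, and it remains to give the $R$-components and the contractions.

Each of these will be a fixed expression in the input data, including the input contractions, so it commutes with substitution. For each type former we give one contraction. The other follows by exchanging $0$ and $1$ in the argument. For $B$ over $\Gamma.A$, we write its relation as $B_R(x_R;y_0,y_1)$, suppressing $x_0$ and $x_1$.

**Unit.** Put $1_R:\equiv1$ and $\star_R:\equiv\star$. The type $\Sigma_{x_1:1}1$ is contractible.

**Sums.** Put
$$(\Sigma_AB)_R(w_0,w_1):\equiv\Sigma_{x_R:A_R(\pi_1w_0,\pi_1w_1)}B_R(x_R;\pi_2w_0,\pi_2w_1),\qquad(a,b)_R:\equiv(a_R,b_R).$$
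For fixed $w_0$, the sum of this relation over $w_1$ is equivalent to
$$\Sigma_{(x_1,x_R)}\ \Sigma_{y_1}B_R(x_R;\pi_2w_0,y_1).$$
This is a sum of contractible types over a contractible type, so it is contractible.

**Identity types.** For paths $p_i:x_i=y_i$, let
$$(p_0,p_1)^*:A_R(y_0,y_1)\to A_R(x_0,x_1)$$
be backward transport in one variable and then the other. It is an equivalence, and it is strictly the identity when both paths are $\mathsf{refl}$. Put
$$(x=y)_R(p_0,p_1):\equiv\big(x_R=(p_0,p_1)^*y_R\big),\qquad\mathsf{refl}_R:\equiv\mathsf{refl}.$$
To contract the sum over $p_1$, use path induction on $p_0$. The sum becomes
$$\Sigma_{p_1}(x_R=p_1^*y_R)\ \simeq\ \big((x_1,x_R)=(y_1,y_R)\big).$$
This is an identity type of the contractible type $\Sigma_zA_R(x_0,z)$, so it is contractible.

**Eliminators.** Let $X$ be a motive in $\mathbf P$ over $\Gamma,x,y:A,p:x=y,\Delta$, and let $d$ be a term of its instance at $(x,x,\mathsf{refl})$. The eliminator of $\mathbf D$, applied to $X_i$ and $d_i$, gives the feet $e_i$. We need a term $e_R:X_R(e_0,e_1)$ in the context
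$$\hat\Gamma,\ x_0,x_1,x_R,\ y_0,y_1,y_R,\ p_0,p_1,p_R,\ \hat\Delta.$$
Eliminate $p_0$ and then $p_1$, treating the other variables as parameters. This turns $e_i$ into $d_i$, and turns the type of $p_R$ into $x_R=y_R$. Now eliminate $p_R$. The goal becomes exactly the type of $d_R$, and we supply $d_R$. Three applications of the computation rule in $\mathbf D$ give the strict computation rule for $e_R$.

For a variable $w$ of type $\Sigma_AB$ or $1$, proceed in the same way. After eliminating $w_0$ and $w_1$, the variable $w_R$ has type $\Sigma_{x_R}B_R(x_R;y_0,y_1)$ or $1$. Eliminate it and supply $d_R$. Again, three computations in $\mathbf D$ give the computation rule.

The next two paragraphs concern only the Π-case.

**Products.** Put
$$(\Pi_AB)_R(f_0,f_1):\equiv\Pi_{x_0}\Pi_{x_1}\Pi_{x_R}B_R(x_R;f_0x_0,f_1x_1),$$
$$(\lambda x.b)_R:\equiv\lambda x_0.\lambda x_1.\lambda x_R.\,b_R,\qquad(fa)_R:\equiv f_R\,a_0\,a_1\,a_R.$$
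The β- and η-rules follow from those of $\mathbf D$. Let $(c_0,c_R)$, depending on $x_1$, be the centre of $\Sigma_{x_0}A_R(x_0,x_1)$. By (H3),
$$
\begin{aligned}
\Sigma_{f_1}(\Pi_AB)_R(f_0,f_1)
&\simeq\Pi_{x_1}\Sigma_{y_1}\Pi_{(x_0,x_R)}B_R(x_R;f_0x_0,y_1)\\
&\simeq\Pi_{x_1}\Sigma_{y_1}B_R(c_R;f_0c_0,y_1).
\end{aligned}
$$
This is a product of contractible types, so it is contractible.

**Extensionality.** Using the structure constructed so far, we can form the following in either $\mathbf D$ or $\mathbf P$:
$$S:\equiv\Sigma_{f,g:\Pi_AB}\,\Pi_x(fx=gx),\qquad kf:\equiv(f,f,\lambda x.\mathsf{refl}):S,$$
$$E(A,B):\equiv\Sigma_{e:\Pi_{(f,g,h):S}(f=g)}\ \Pi_f\big(e(kf)=\mathsf{refl}\big).$$
Any substitution-stable family of terms of $E(A,B)$ gives operations $\mathsf{ext}$ and $\mathsf{extc}$, by projection and application. In $\mathbf D$, abstracting and pairing the given operations produces such a family $u(A,B)$. The computation rules recover the given operations from it strictly.

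In $\mathbf D$, the type $E(A,B)$ is contractible. Indeed,
$$\Sigma_g\Pi_x(fx=gx)\simeq\Pi_x\Sigma_y(fx=y)$$
is contractible, so the first projection from $S$ and its section $k$ are equivalences. By (H3), the map $e\mapsto\lambda f.\,e(kf)$ is then an equivalence, and $E(A,B)$ is equivalent to its fibre over $\lambda f.\mathsf{refl}$.

For $A,B$ in $\mathbf P$, the correspondence $E(A,B)$ has feet $E(A_i,B_i)$. Lemma 6 extends $u(A_0,B_0)$ and $u(A_1,B_1)$ to a term of $E(A,B)$, stably under substitution. This gives $\mathsf{ext}$ and $\mathsf{extc}$ in $\mathbf P$, strictly preserved by $P_0$ and $P_1$.

In both cases, $\mathbf P$ is now a model and $P_0,P_1$ are morphisms of models.

### 5.3 Each projection is a trivial fibration

We treat $P_0$; the argument for $P_1$ is symmetric. Let $\Gamma=(x^1:A^1,\dots,x^n:A^n)$ be a context of $\mathbf P$.

**Claim.** *Every type over $\hat\Gamma$ is equivalent to one pulled back from $\Gamma_1$. If $A_1$ is a type over $\Gamma_1$, every term of $A_1$ over $\hat\Gamma$ is connected by a path to a term pulled back from $\Gamma_1$.*

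*Proof.* Reorder the variables of $\hat\Gamma$ as
$$\Gamma_1,\ (x^1_0,x^1_R),\ \dots,\ (x^n_0,x^n_R).$$
The Σ-type of each displayed pair is contractible over the variables before it. So the last pair $(v,w)$ is connected by a path to a centre $c$ that does not depend on $v$ or $w$.

Transport along this path gives $X(v,w)\simeq X(\pi_1c,\pi_2c)$ for any type $X$. If $t(v,w)$ is a term whose type does not depend on $v$ or $w$, the same path gives $t(v,w)=t(\pi_1c,\pi_2c)$. Remove the $n$ pairs in this way, from right to left. ∎

To lift a type $A_0$ over $\Gamma_0$, use the claim to choose $A_1$ over $\Gamma_1$ and an equivalence $f:A_0\to A_1$ over $\hat\Gamma$. Put $A_R(x_0,x_1):\equiv(fx_0=x_1)$. Its two sums are a singleton and a fibre of $f$, so both have contractions.

To lift a term $a_0$ to a given correspondence $A$, take the centre of $\Sigma_{x_1}A_R(a_0,x_1)$. This gives $a':A_1$ and $s:A_R(a_0,a')$ over $\hat\Gamma$. The claim gives $a_1$ over $\Gamma_1$ and a path $a'=a_1$. Transporting $s$ along it gives $a_R$.

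### 5.4 The pair of projections is a fibration

**Paths.** Let $a:A$ be a term of $\mathbf P$, and let paths $p_i:a_i=b_i$ be given for $i=0,1$. Since $(p_0,p_1)^*$ is an equivalence, there are
$$b_R:A_R(b_0,b_1),\qquad p_R:a_R=(p_0,p_1)^*b_R.$$
These complete the required lifts $b:A$ and $p:a=b$.

**Equivalences.** Let $A$ be a type of $\mathbf P$ over $\Gamma$, and let structured equivalences $(f_i,g_i,\eta_i,h_i,\varepsilon_i):A_i\simeq B_i$ be given. Put
$$B_R(y_0,y_1):\equiv A_R(h_0y_0,h_1y_1).$$
Since $h_0$ and $h_1$ are equivalences, (H2) provides contractions that make $B$ a correspondence. Lift $f_i$, $h_i$ and $\varepsilon_i$ by
$$(fx)_R:\equiv(\varepsilon_0x_0,\varepsilon_1x_1)^*x_R,\qquad(hy)_R:\equiv y_R,\qquad(\varepsilon x)_R:\equiv\mathsf{refl}.$$
The last term is well typed: its required type is $(hfx)_R=(\varepsilon_0x_0,\varepsilon_1x_1)^*x_R$, and the two sides are strictly equal.

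It remains to lift $g_i$ and $\eta_i$. Consider the type $\Sigma_{x:A}(fx=y)$ of $\mathbf P$ over $\Gamma,y:B$. Its feet are the fibres of the equivalences $f_i$, so they are contractible. By Lemma 6, the two terms $(g_iy_i,\eta_iy_i)$ extend to a term of this type. Its two projections are the required lifts $g$ and $\eta$.

This proves Proposition 4 and completes the proof of the theorem. ∎

## 6. Variants of the rules

**Eliminators without parameters.** With Π-types, eliminators with parameters are definable from those without, by abstracting over the parameters. The proof applies whichever form is taken as primitive.

**Π-types without η.** In this presentation $\mathsf{extc}$ is given for λ-abstractions. Write $f'$ for $\lambda x.fx$. By $\mathsf{ext}$, the map $f\mapsto f'$ is homotopic to the identity, so it is an equivalence.

The facts (H3) still hold. Those stated before the display follow directly from $\mathsf{ext}$. For the first displayed equivalence, one round trip is homotopic to the identity by $\mathsf{ext}$. The other is $(f,g)\mapsto(f',g')$, which is an equivalence by (H2). It follows that $\Sigma_g\Pi_x(fx=gx)$ is contractible, which gives the second displayed equivalence as usual.

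In §5.2, take $kf:\equiv(f',f',\lambda x.\mathsf{refl})$. This is still an equivalence, since its composite with the first projection is $f\mapsto f'$. The β-rule gives $(\lambda x.b)'\equiv\lambda x.b$, so $\mathsf{extc}$ is still recovered strictly from $u(A,B)$. The rest of the proof is unchanged.
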